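# Stochastic quantization of the $\exp(\Phi)_2$ model at and beyond the critical charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoshino, Kawabi and Kusuoka solved the $\exp(\Phi)_2$ stochastic quantization equation on the torus for $\alpha^2<8\pi$. We prove global existence, path-by-path uniqueness and convergence of the regularized equations at the critical charge $\alpha^2=8\pi$. The result covers every finite mixture of charges in $[-\sqrt{8\pi},\sqrt{8\pi}]$, including the critical sinh-Gordon model. For $\alpha^2\ge 8\pi$, Wick renormalization alone gives the linear equation in the limit. For $\alpha^2>8\pi$, the suitably renormalized Langevin dynamics converges in probability to the critical solution driven by the same noise.

## 1. Introduction

### 1.1 Previous results

On $\Lambda=(\mathbb R/2\pi\mathbb Z)^2$ consider
$$\partial_t\Phi=\tfrac12(\Delta-1)\Phi-\tfrac12\int\alpha :\!e^{\alpha\Phi}\!:\nu(d\alpha)+\dot W,$$
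where $\dot W$ is space-time white noise and $\nu$ is a finite positive measure. Put $\alpha_c=\sqrt{8\pi}$.

For $\nu=\delta_\alpha$, weak solutions for $\alpha^2<4\pi$ go back to Albeverio and Röckner [AR]. Garban [G] constructed strong solutions for small charges. The range $\alpha^2<4\pi$ was treated in [HKK1, ORW], and the range $\alpha^2<8\pi$ in [HKK2, Theorem 1.1]. Kusuoka and Nagoji [KN] allowed charges of both signs with $\alpha^2<4\pi$.

The strongest result I know is due to Chevyrev and Hofstetter [CH]. They treat every $\nu$ supported in $[-\bar\alpha,\bar\alpha]$ with $\bar\alpha<\alpha_c$, for any mass. They prove almost sure convergence in negative Hölder spaces and construct a Markov process.

These strong constructions use a moment of order $p>1$ of the Wick exponential of the linear solution. At $\alpha_c$, even the first moment of the correctly normalized exponential diverges.

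### 1.2 Setting

Let $A=\frac12(1-\Delta)$, $S_t=e^{-tA}$ and $(\mathcal Gh)_t=\int_0^tS_{t-s}h_s\,ds$. Let $\mu$ be the centred Gaussian measure on $H^{-1}$ with covariance $(1-\Delta)^{-1}$, and let $G$ be the kernel of this operator. We write $\mu[F]=\int F\,d\mu$. For an initial condition $\phi$ independent of $W$, put
$$X_t=S_t\phi+\int_0^tS_{t-s}\,dW_s .$$
The time horizon $T<\infty$ is arbitrary.

A *cutoff* is an even function $\psi:\mathbb R^2\to[-1,1]$ such that, for some $\zeta\in(0,1]$,
$$|\psi(\xi)-1|\le C|\xi|^\zeta,\qquad |\psi(\xi)|\le C|\xi|^{-2-\zeta}.$$
For $0<\varepsilon\le 1/e$, let $P_\varepsilon$ be the Fourier multiplier $\psi(\varepsilon k)$, and let $C_\varepsilon=\mu[(P_\varepsilon\phi(x))^2]$. This class contains all cutoffs of [HKK2]. It also contains the *mollifiers*, for which $P_\varepsilon$ is convolution with $\varepsilon^{-2}\rho(\cdot/\varepsilon)$, where $\rho\in C_c^\infty(B(0,1))$ is even, nonnegative and of integral one.

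Set $\lambda_\varepsilon(\alpha)=1$ for $|\alpha|<\alpha_c$ and $\lambda_\varepsilon(\pm\alpha_c)=\sqrt{\log(1/\varepsilon)}$. For a finite positive measure $\nu$ on $[-\alpha_c,\alpha_c]$, define
$$f_\varepsilon(u)=\int\lambda_\varepsilon(\alpha)e^{\alpha u-\alpha^2C_\varepsilon/2}\,\nu(d\alpha),\qquad
V_\varepsilon(\phi)=\int_\Lambda f_\varepsilon(P_\varepsilon\phi),\qquad
B_\varepsilon(\phi)=f_\varepsilon'(P_\varepsilon\phi).$$
We study the two regularizations of [HKK2, Theorems 1.1 and 1.5], written in mild form:
$$\Phi^\varepsilon=P_\varepsilon X-\tfrac12\mathcal G\,f'_\varepsilon(\Phi^\varepsilon),\tag{I}$$
$$\Psi^\varepsilon=X-\tfrac12\mathcal G\,P_\varepsilon B_\varepsilon(\Psi^\varepsilon).\tag{II}$$

Let $\Sigma=L^1+H^{-1}$, with norm $\|r\|_\Sigma=\inf\{\|r_1\|_{L^1}+\|r_2\|_{H^{-1}}:r=r_1+r_2\}$. This is a Banach space in which trigonometric polynomials are dense. Let $M^\alpha$ be the Gaussian multiplicative chaos, that is, the limit of
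$$M^\alpha_\varepsilon=\lambda_\varepsilon(\alpha)e^{\alpha P_\varepsilon\phi-\alpha^2C_\varepsilon/2}$$
recalled in Section 2.

**Proposition A.** *For every cutoff, in $\mu$-probability,*
$$B_\varepsilon\to B:=\int\alpha M^\alpha\,\nu(d\alpha)\ \text{ in }\Sigma,\qquad V_\varepsilon\to V:=\int M^\alpha(\Lambda)\,\nu(d\alpha)<\infty .$$

Fix a mollifier and a sequence $\varepsilon_n\to0$ along which both limits hold almost surely. Write $\bar P_n,\bar f_n,\bar B_n,\bar V_n$ for the corresponding objects. Let $\mathfrak D\subset H^{-1}$ be the Borel set where $\bar B_n$ converges in $\Sigma$ and $\bar V_n$ converges in $\mathbb R$. We take these limits as our versions of $B$ and $V$. Then $\mu(\mathfrak D)=1$, and on $\mathfrak D$ the distribution $B$ is a signed measure with $\|B\|_{TV}\le\alpha_cV$.

**Definition.** A *solution driven by* a path $X\in C([0,T];H^{-1})$ is a path $\Phi\in C([0,T];H^{-1})$ such that $\Phi_t\in\mathfrak D$ for a.e. $t$,
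$$\int_0^T\|B(\Phi_t)\|_{TV}\,dt<\infty,\qquad\text{and}\qquad\Phi=X-\tfrac12\mathcal G\,B(\Phi).$$

For processes whose time marginals are absolutely continuous with respect to $\mu$, this notion does not depend on the choices made in defining $\mathfrak D$.

### 1.3 Results

**Theorem 1 (up to and including the critical charge).** *Let $\nu$ be any finite positive measure on the closed interval $[-\alpha_c,\alpha_c]$. In (a) and (b), assume that the law of $\phi$ is absolutely continuous with respect to $\mu$.*

*(a) Every path drives at most one solution. Almost surely $X$ drives a solution $\Phi$, and $\Phi$ is adapted to the completed filtration of $(\phi,W)$.*

*(b) For every cutoff and every $p<\infty$, both $\Phi^\varepsilon-P_\varepsilon X$ and $\Psi^\varepsilon-X$ converge to $\Phi-X$ in $C([0,T];L^p)$, in probability.*

*(c) If $\phi$ has law $\pi=Z^{-1}e^{-V}\mu$, where $Z=\mu[e^{-V}]$, then $\Phi$ is stationary and reversible.*

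*(d) For every deterministic $\phi\in L^2$, the remainder $\Phi^\varepsilon-P_\varepsilon X$ converges in $C([0,T];L^2)$ in probability. The limit, again written $\Phi-X$, does not depend on the cutoff.*

In particular, (a) holds for $\mu$-a.e. fixed $\phi$. By (b), $\Phi^\varepsilon\to\Phi$ in $C([0,T];H^{-\kappa})$ for every $\kappa>0$. For mollifiers the convergence also holds in $C([0,T];B^{-\kappa}_{\infty,\infty})$, since $L^p\subset B^{-2/p}_{\infty,\infty}$. The critical chaos is almost surely nonzero, so the drift does not vanish when $\nu=\delta_{\alpha_c}$.

The next two theorems concern
$$f_\varepsilon(u)=\lambda_\varepsilon e^{\alpha u-\alpha^2C_\varepsilon/2},\qquad\lambda_\varepsilon>0,\tag{1}$$
with $V_\varepsilon$, $B_\varepsilon$, (I) and (II) defined as before. The law of $\phi$ is again absolutely continuous with respect to $\mu$.

**Theorem 2 (triviality of Wick renormalization).** *Let $|\alpha|\ge\alpha_c$ and $\lambda_\varepsilon=o(\sqrt{\log(1/\varepsilon)})$, for example $\lambda_\varepsilon=1$. For every cutoff and $p<\infty$, both $\Phi^\varepsilon-P_\varepsilon X$ and $\Psi^\varepsilon-X$ tend to $0$ in $C([0,T];L^p)$, in probability.*

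**Theorem 3 (freezing).** *Let $\alpha>\alpha_c$, let the cutoff be a mollifier $\rho$, and put*
$$\gamma=\alpha/\sqrt{2\pi},\qquad\lambda_\varepsilon=(\log(1/\varepsilon))^{3\gamma/4}\,\varepsilon^{-(\gamma-2)^2/2}.\tag{2}$$
*There is $a=a(\alpha,\rho)>0$ such that, for every $p<\infty$, $\Psi^\varepsilon-\Phi\to0$ in $C([0,T];L^p)$ in probability. Here $\Phi$ is the solution of Theorem 1 for $\nu=a\delta_{\alpha_c}$, with the same $\phi$ and $W$.*

To my knowledge, Theorem 1 is new whenever the support of $\nu$ reaches $\pm\alpha_c$, and Theorems 2 and 3 are new. The general theory of Dirichlet forms and log-concave measures [AR, ASZ] gives diffusions and their stability in law. It does not address pathwise uniqueness or the non-gradient scheme (I).

Our convergence is in probability, whereas [HKK2, CH] obtain almost sure convergence below $\alpha_c$. Theorem 3 is proved only for scheme (II).

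### 1.4 Method

We never integrate the chaos of $X$ in time. Instead we combine three facts.

1. The chaos converges in $\Sigma$.
2. A parabolic equation with a monotone nonlinearity is stable under errors measured in $\Sigma$, with constants independent of the nonlinearity.
3. Stationarity of (II) controls these errors, because $V_\varepsilon^qe^{-V_\varepsilon}$ is bounded.

Scheme (I) is then compared directly with scheme (II).

The space $\Sigma$ comes from the theory of PDE with measure data [BGO]. Proposition A is a version, uniform in $\varepsilon$, of the fact that critical chaos charges no polar set [RV]. Monotonicity is also used in [HKK1, HKK2, ORW, CH], and the use of an invariant measure for a priori bounds follows [DD].

## 2. Quoted results and preliminaries

Throughout, "bounded in probability" refers to the limit $\varepsilon\to0$.

**Kahane's inequality** [K]. Let $\varphi_1,\varphi_2$ be centred, piecewise continuous Gaussian fields with bounded covariances $K_1\le K_2$. For every bounded concave $F$ on $[0,\infty)$,
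$$\mathbb E\,F\Big(\int e^{\varphi_2(x)-K_2(x,x)/2}dx\Big)\le\mathbb E\,F\Big(\int e^{\varphi_1(x)-K_1(x,x)/2}dx\Big).$$

The next two results are stated in the literature for planar fields with covariance $-\log|x-y|+g(x,y)$, where $g$ is continuous and lies in $H^s_{\rm loc}$ for some $s>2$. They apply to $\sqrt{2\pi}\,\phi$ on any open square of side less than $2\pi$. Indeed, the only singularity of $g$ is of the type $|x-y|^2\log|x-y|$, which lies in $H^s_{\rm loc}$ for all $s<3$. Also, $g(x,x)$ is constant.

**(C1)** For mollifiers and $|\alpha|\le\alpha_c$, the measures $M^\alpha_\varepsilon$ converge weakly in probability to a finite, a.s. nonzero measure $M^\alpha$, independent of the mollifier. For $|\alpha|<\alpha_c$ the total mass converges in $L^1(\mu)$. See [Be] for $|\alpha|<\alpha_c$ and [DRSV, JS, JSW, L] for $|\alpha|=\alpha_c$. A partition of unity transfers these statements to the torus.

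**(C2)** [BH, Theorem A, in Laplace transform form]. In the setting of Theorem 3 there is $a>0$ such that
$$\mu\big[F\,e^{-\langle f_\varepsilon(P_\varepsilon\phi),\,g\rangle}\big]\to\mu\big[F\,e^{-a\langle M^{\alpha_c},\,g^{\alpha_c/\alpha}\rangle}\big]$$
for every bounded measurable $F$ and every continuous $g\ge0$ supported in such a square.

We also need two properties of cutoffs. Put $\omega(\xi)=\min(|\xi|^\zeta,|\xi|^{-2})$. Then
$$\sup_\varepsilon\sum_{k\in\mathbb Z^2}\frac{\omega(\varepsilon k)}{1+|k|^2}<\infty,\qquad|\psi(\xi)-e^{-|\xi|^2}|\le C\omega(\xi).\tag{3}$$
So replacing $P_\varepsilon$ by $e^{\varepsilon^2\Delta}$ changes covariances by $O(1)$. The usual heat kernel estimate then gives, uniformly in $x,y,\varepsilon,\delta$,
$$G_{\varepsilon,\delta}(x,y):=\mu[P_\varepsilon\phi(x)P_\delta\phi(y)]=\frac1{2\pi}\log\frac1{|x-y|\vee\varepsilon\vee\delta}+O(1).\tag{4}$$
By (3) we also have $\|(P_\varepsilon-e^{\varepsilon^2\Delta})h\|_{H^{-1}}\le C\|h\|_{L^1}$. Hence
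$$\sup_\varepsilon\|P_\varepsilon\|_{\Sigma\to\Sigma}<\infty,\qquad P_\varepsilon\to1\text{ strongly on }\Sigma.\tag{5}$$

## 3. Convergence of the chaos in $L^1+H^{-1}$

**Lemma 1.** *Let $|\alpha|\ge\alpha_c$ and $m=\sqrt{\log(1/\varepsilon)}\int_\Lambda e^{\alpha P_\varepsilon\phi-\alpha^2C_\varepsilon/2}$. Uniformly in $\varepsilon$,*
$$\mu[1-e^{-tm}]\le Ct\,(1+\log(1/t)),\qquad0<t\le1.\tag{6}$$
*In particular, $m$ is bounded in probability.*

*Proof.* We use the standard comparison with a cascade and a barrier argument; compare [DRSV, AS]. Let $n=\lceil\log_2(1/\varepsilon)\rceil$. Attach independent $N(0,4\log2)$ variables $\xi_Q$ to the dyadic subsquares $Q$ of $[0,2\pi)^2$ of generations $1,\dots,n$.

Since $\alpha^2/2\pi\ge4$, (4) shows that the field $\sum_{Q\ni x}\xi_Q$ has covariance at most $\alpha^2G_{\varepsilon,\varepsilon}+c_0$, with $c_0>0$ independent of $\varepsilon$. Its normalized exponential has total mass $|\Lambda|w_n$, where
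$$w_j=\sum_{Q\text{ of generation }j}e^{-U(Q)},\qquad U(Q)=\sum_{Q'\supseteq Q}(4\log2-\xi_{Q'}).$$
Apply Kahane's inequality with $\varphi_2=\alpha P_\varepsilon\phi+\xi_0$, where $\xi_0\sim N(0,c_0)$ is independent of $\phi$. Restricting to the event $\xi_0\ge c_0/2$ gives
$$\mu[1-e^{-tm}]\le C\,\mathbb E[1\wedge t\sqrt n\,w_n].$$

The sequence $w_j$ is a martingale of mean one. By Doob's inequality, $\mathbb P(\min_QU(Q)<-L)\le e^{-L}$ for $L\ge0$. Tilting by $4^ne^{-U(Q)}$ turns $U$, along the ancestors of a square $Q$ of generation $n$, into a centred Gaussian random walk. Such a walk stays above $-L$ for $n$ steps with probability at most $C(1+L)/\sqrt n$. Therefore
$$\mathbb E[1\wedge t\sqrt n\,w_n]\le e^{-L}+Ct(1+L).$$
Take $L=\log(1/t)$. ∎

**Lemma 2.** *For every cutoff, $|\alpha|\le\alpha_c$ and $\eta>0$,*
$$\lim_{\delta\to0}\ \sup_\varepsilon\ \mu\big(\|(1-S_\delta)M^\alpha_\varepsilon\|_\Sigma>\eta\big)=0 .$$

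*Proof.* The case $\alpha=0$ is trivial, so by symmetry assume $\alpha>0$. Write
$$M=M^\alpha_\varepsilon,\qquad\lambda=\lambda_\varepsilon(\alpha),\qquad m=\int_\Lambda M,\qquad m_k(x)=\int_{|y-x|<e^{-k}}M(y)\,dy.$$
The bound (6) holds for this $m$. For $\alpha<\alpha_c$ this is because $\mu[m]=|\Lambda|$.

*Step 1: small balls around typical points have small mass.* We claim that for all $k\ge2$, $x$ and $\varepsilon$,
$$\mu\big[M(x)e^{-m}\mathbf 1\{m_k(x)>k^{-2}\}\big]\le Ck^{-1/2}\log^2k.\tag{7}$$
By (4), $\mu[M(x)M(y)]\le C\varepsilon^{-5}$. So if $e^{-k}<\varepsilon^3$, the left side is at most $Ck^2e^{-2k}\varepsilon^{-5}\le Ck^2e^{-k/3}$.

Otherwise put $r=e^{-k}\vee\varepsilon$, so that $k/3\le\log(1/r)\le k$. Let
$$\xi=P_r\phi(x)+c_1\langle\phi,1\rangle,\qquad R(y)=\mu[\xi\,P_\varepsilon\phi(y)]=G_{r,\varepsilon}(x,y)+c_1 .$$
For a large enough constant $c_1$, (4) gives
$$\mu[\xi^2]\le Ck,\qquad0\le R\le Ck,\qquad R(y)\ge\frac k{6\pi}\ \text{ for }|y-x|<e^{-k}.$$

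Put $\tilde M(y)=e^{\alpha^2G_{\varepsilon,\varepsilon}(x,y)}M(y)$, and define $\tilde m$ and $\tilde m_k=\tilde m_k(x)$ from $\tilde M$. The Cameron–Martin formula says that $\mu[M(x)F(M)]=\lambda\,\mu[F(\tilde M)]$ for $F\ge0$. By translation invariance, the inequality $se^{-s}\le1-e^{-s}$, and (6),
$$\lambda\,\mu[e^{-t\tilde m}]=|\Lambda|^{-1}\mu[me^{-tm}]\le C(1+\log(1/t)),\qquad0<t\le1.\tag{8}$$
A second Cameron–Martin shift, followed by (8) with $t=e^{-C\sqrt k}$, gives
$$\lambda\,\mu\big[e^{-\xi/\sqrt k}e^{-\tilde m}\big]=e^{\mu[\xi^2]/2k}\,\lambda\,\mu\Big[\exp\Big(-\int e^{-\alpha R/\sqrt k}\tilde M\Big)\Big]\le C\sqrt k.$$
Now use $s_+\le\log k+e^s/k$ with $s=-\xi/\sqrt k$, together with (8) at $t=1$. We obtain
$$\lambda\,\mu[(-\xi)_+e^{-\tilde m}]\le C\sqrt k\log k.\tag{9}$$

Let $F(u)=\log(1+(u+k^{-2})^{-1})$ for $u\ge0$. Then $0\le F\le C\log k$ and $F'\le0$. Also
$$F(u)-F'(u)\ge\frac1{1+u+k^{-2}}\Big(1+\frac1{u+k^{-2}}\Big)=\frac1{u+k^{-2}}.$$
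Gaussian integration by parts yields
$$\begin{aligned}\mu[-\xi F(\tilde m_k)e^{-\tilde m}]&=\alpha\,\mu\Big[\Big(-F'(\tilde m_k)\int_{|y-x|<e^{-k}}R\tilde M+F(\tilde m_k)\int_\Lambda R\tilde M\Big)e^{-\tilde m}\Big]\\&\ge\frac{\alpha k}{6\pi}\,\mu\Big[\frac{\tilde m_k}{\tilde m_k+k^{-2}}e^{-\tilde m}\Big].\end{aligned}$$
Multiply by $\lambda$. By (9), the left side is then at most $C\sqrt k\log^2k$. The fraction on the right exceeds $1/2$ when $\tilde m_k>k^{-2}$. This proves (7).

*Step 2: splitting $M$.* Let $D_J=\{x:m_{2^j}(x)>4^{-j}\text{ for some }j\ge J\}$. Summing (7) over $k=2^j$ gives
$$\mu\Big[e^{-m}\int_{D_J}M\Big]\le C2^{-J/4}.\tag{10}$$
For $x\notin D_J$, a decomposition into annuli gives
$$\int_{|y-x|<e^{-2^J}}G(x-y)M(y)\,dy\le C\sum_{j\ge J}2^j4^{-j}\le C2^{-J}.$$

Let $G^\delta$ be the kernel of $(1-S_\delta)(1-\Delta)^{-1}=\frac12\int_0^\delta S_t\,dt$. Then $0\le G^\delta\le G$. Moreover $\sigma_{\delta,J}:=\sup_{|x|\ge e^{-2^J}}G^\delta(x)$ tends to $0$ as $\delta\to0$. For $N=M\mathbf 1_{D_J^c}$ we get
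$$\|(1-S_\delta)N\|_{H^{-1}}^2\le\iint G^\delta(x-y)N(x)N(y)\,dx\,dy\le C2^{-J}m+\sigma_{\delta,J}m^2 .$$
Consequently
$$\|(1-S_\delta)M\|_\Sigma\le2\int_{D_J}M+\big(C2^{-J}m+\sigma_{\delta,J}m^2\big)^{1/2}.$$
By (6), the laws of $m$ are tight uniformly in $\varepsilon$. Using (10), we conclude by taking first $J$ large and then $\delta$ small. ∎

**Proof of Proposition A.** Fix $|\alpha|\le\alpha_c$. We first show that, for every cutoff and every smooth $g\ge1$,
$$\langle M^\alpha_\varepsilon,g\rangle\to\langle M^\alpha,g\rangle\quad\text{in probability}.\tag{11}$$
We interpolate, in the spirit of [K, JS]. Let $\psi_0$ be a mollifier, $\psi_1$ the given cutoff, and $\psi_s=(1-s)\psi_0+s\psi_1$. Each $\psi_s$ is a cutoff. Denote its regularized field and chaos at scale $\varepsilon$ by $\phi_s$ and $M_s$. Put
$$N_s=gM_s,\qquad n_s=\int N_s,\qquad H(s,t)=\mu[e^{-n_s-n_t}],\qquad\dot\phi=\phi_1-\phi_0.$$
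We have $\partial_sN_s(x)=\alpha\big(\dot\phi(x)-\alpha\mu[\dot\phi(x)\phi_s(x)]\big)N_s(x)$. Gaussian integration by parts therefore gives
$$\partial_sH=\alpha^2\mu\Big[e^{-n_s-n_t}\iint N_s(x)\Big(\mu[\dot\phi(x)\phi_s(y)]N_s(y)+\mu[\dot\phi(x)\phi_t(y)]N_t(y)\Big)dx\,dy\Big].$$
Since $|\psi_1-\psi_0|\le C\omega$, it follows that
$$|\partial_sH|\le C\mu\big[e^{-n_s-n_t}(|N_s|_\varepsilon^2+|N_t|_\varepsilon^2)\big],\qquad|N|_\varepsilon^2:=\sum_k\frac{\omega(\varepsilon k)}{1+|k|^2}|\hat N(k)|^2 .$$
By (3), $|N|_\varepsilon\le C\|N\|_\Sigma\le C\|N\|_{L^1}$. So the quantity inside the expectation is bounded by a constant. Multiplication by $g$ is bounded on $\Sigma$, hence
$$|N_s|_\varepsilon\le C\|(1-S_\delta)M_s\|_\Sigma+C_\delta\,\varepsilon^{\zeta/2}n_s.$$
By Lemma 2 and (6), $|N_s|_\varepsilon\to0$ in probability for each $s$. Bounded convergence gives
$$\mu[(e^{-n_1}-e^{-n_0})^2]=\int_0^1\big(\partial_sH(s,1)-\partial_sH(s,0)\big)ds\to0.$$
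Together with (C1), this proves (11).

By linearity, every Fourier coefficient of $M^\alpha_\varepsilon$ converges in probability. The coefficients are bounded by the total mass, so $S_\delta M^\alpha_\varepsilon\to S_\delta M^\alpha$ in $L^2$ in probability. Lemma 2 now shows that $M^\alpha_\varepsilon$ is Cauchy in probability in $\Sigma$. Its limit is $M^\alpha$.

For $|\alpha|<\alpha_c$, the total masses and their limit all have mean $|\Lambda|$, so they are uniformly integrable along any sequence $\varepsilon\to0$. Thus $M^\alpha_\varepsilon\to M^\alpha$ in $L^1(\mu;\Sigma)$, with norms at most $|\Lambda|$. Integrate over $(-\alpha_c,\alpha_c)$ by dominated convergence, and add the two endpoint terms. ∎

## 4. Two deterministic estimates

Let $c\ge0$ be bounded and measurable on $[0,T]\times\Lambda$, and let $r\in L^1(0,T;L^2)$. Write $z=\mathcal G_cr$ for the unique solution in $C([0,T];L^2)$ of $z=\mathcal G(r-cz)$.

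**Lemma 3.** *For $2\le p<q<\infty$,*
$$\sup_t\|z_t\|_{L^1}\le\|r\|_{L^1(0,T;L^1)},\qquad\sup_t\|z_t\|_{L^p}\le C\|r\|_{L^q(0,T;\Sigma)},$$
*where $C=C(p,q,T)$ does not depend on $c$.*

*Proof.* Fix $t$ and a smooth $g$. Let $\theta$ solve $\partial_\tau\theta+A\theta+c_{t-\tau}\theta=0$ on $[0,t]$ with $\theta_0=g$. Then
$$\langle z_t,g\rangle=\int_0^t\langle r_{t-\tau},\theta_\tau\rangle\,d\tau.\tag{12}$$
The maximum principle gives $|\theta_\tau|\le S_\tau|g|$, and the first bound follows.

If $\|g\|_{L^{p'}}\le1$, the same inequality gives
$$\|\theta_\tau\|_{L^\infty}\le C\tau^{-1+1/p},\qquad\|\theta_\tau\|_{L^2}\le C\tau^{-1/2+1/p}.$$
Since $c\ge0$, the energy identity gives $\int_\tau^t\|\theta_s\|_{H^1}^2ds\le\|\theta_\tau\|_{L^2}^2$. Hence, for $2\tau\le t$,
$$\int_\tau^{2\tau}\big(\|\theta_s\|_{L^\infty}+\|\theta_s\|_{H^1}\big)^2ds\le C\tau^{-1+2/p}.$$
We also have $|\langle r,\theta\rangle|\le\|r\|_\Sigma(\|\theta\|_{L^\infty}+\|\theta\|_{H^1})$. This is immediate for smooth $\theta$ and follows in general by mollification. By Hölder's inequality, the interval $[\tau,2\tau]$ contributes at most $C\tau^{1/p-1/q}\|r\|_{L^q(0,T;\Sigma)}$ to (12). Sum over $\tau=2^{-j}t$, $j\ge1$. ∎

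**Lemma 4.** *Let $\Phi,\Phi'\in C([0,T];H^{-1})$ lie in $\mathfrak D$ for a.e. $t$. Suppose $\Phi-\Phi'=\mathcal Gh$, where $h:[0,T]\to\Sigma$ is measurable and $\int_0^T\|h_t\|_{TV}dt<\infty$. Put*
$$r=h+\tfrac12\big(B(\Phi)-B(\Phi')\big).$$

*(i) If $r=0$ a.e., then $\Phi=\Phi'$.*

*(ii) If $2\le p<q<\infty$ and $h\in L^q(0,T;\Sigma)$, then*
$$\sup_t\|\Phi_t-\Phi'_t\|_{L^p}^q\le C\int_0^T\big(\|h_t\|_\Sigma\wedge\|r_t\|_\Sigma\big)^q\,dt .$$

No time integrability of $r$ is assumed.

*Proof.* Let $z_n=\bar P_n(\Phi-\Phi')=\mathcal G\bar P_nh$. Since $\bar f_n$ is convex,
$$\tfrac12\big(\bar B_n(\Phi)-\bar B_n(\Phi')\big)=c_nz_n,\qquad c_n:=\tfrac12\int_0^1\bar f_n''(\bar P_n\Phi'+sz_n)\,ds\ge0,$$
and $c_n$ is bounded. Put $r_n=\bar P_nh+c_nz_n$. By the definition of $\mathfrak D$, $r_n(t)\to r(t)$ in $\Sigma$ for a.e. $t$. For any measurable $I\subset[0,T]$,
$$z_n=\mathcal G_{c_n\mathbf 1_I}\big(\mathbf 1_Ir_n+\mathbf 1_{I^c}\bar P_nh\big).$$

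For (i), take $I=I_n=\{t:\|r_n(t)\|_\Sigma\le1\}$. By linearity and Lemma 3,
$$\sup_t\|z_n(t)\|_{L^1}\le C\|\mathbf 1_{I_n}r_n\|_{L^4(0,T;\Sigma)}+\int_{I_n^c}\|h_t\|_{TV}\,dt.$$
Both terms tend to $0$ by dominated convergence.

For (ii), take $I=\{t:\|r_n(t)\|_\Sigma\le\|h_t\|_\Sigma\}$. The operator $\bar P_n$ is a contraction on $\Sigma$. So Lemma 3 bounds $\sup_t\|z_n(t)\|_{L^p}^q$ by $C\int_0^T(\|h\|_\Sigma\wedge\|r_n\|_\Sigma)^q\,dt$. Let $n\to\infty$, using dominated convergence and lower semicontinuity of the $L^p$ norm. ∎

## 5. Proofs of Theorems 1 and 2

Let $\mathbb P$ be the law under which $\phi\sim\mu$. Almost sure statements and convergence in probability pass from $\mathbb P$ to any absolutely continuous initial law. We therefore work under $\mathbb P$.

### 5.1 The regularized equations

This subsection applies to all the functions $f_\varepsilon$ of Section 1, including (1). They are smooth, convex and nonnegative, with $|f'_\varepsilon|\le Cf_\varepsilon$ uniformly in $\varepsilon$. In particular,
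$$\|B_\varepsilon\|_\Sigma\le\|B_\varepsilon\|_{L^1}\le CV_\varepsilon.\tag{13}$$

The operator $P_\varepsilon$ maps $H^{-1}$ into $H^{1+\zeta}\subset C(\Lambda)$, so both schemes are locally well posed. They are globally well posed because monotonicity of $f'_\varepsilon$ gives
$$|\Phi^\varepsilon-P_\varepsilon X|\le\tfrac12\mathcal G|B_\varepsilon(X)|,\qquad\|\Psi^\varepsilon_t-X_t\|_{L^2}\le\tfrac12\int_0^t\|B_\varepsilon(X_s)\|_{L^2}\,ds.$$
The first bound is the maximum principle and the second is the $L^2$ energy estimate.

Put $Z_\varepsilon=\mu[e^{-V_\varepsilon}]$, $\pi_\varepsilon=Z_\varepsilon^{-1}e^{-V_\varepsilon}\mu$ and $\mathbb P_\varepsilon=Z_\varepsilon^{-1}e^{-V_\varepsilon(\phi)}\mathbb P$. Under $\mathbb P_\varepsilon$, the process $\Psi^\varepsilon$ is stationary and reversible. We recall the standard proof, since it is used again in Section 6.

Let $\Pi_N$ be the projection onto the modes $|k|\le N$. In (II), replace both occurrences of $P_\varepsilon$ by $P_\varepsilon\Pi_N$, keeping $f_\varepsilon$ fixed. The low modes then solve the finite-dimensional gradient equation
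$$dy=-\tfrac12\nabla U(y)\,dt+\Pi_NdW,\qquad U(y)=\tfrac12\|y\|_{H^1}^2+V_\varepsilon(y),\tag{14}$$
and the high modes are an independent Ornstein–Uhlenbeck process. This system is reversible for the measure proportional to $e^{-V_\varepsilon\circ\Pi_N}\mu$.

As $N\to\infty$, $P_\varepsilon\Pi_N\to P_\varepsilon$ in operator norm, both from $H^{-1}$ to $C(\Lambda)$ and on $L^2$. The energy bound is uniform in $N$, so Gronwall's lemma gives pathwise convergence to $\Psi^\varepsilon$ in $C([0,T];H^{-1})$. The initial densities converge boundedly, which proves the claim.

In particular, for measurable $F\ge0$,
$$\mathbb E\big[e^{-V_\varepsilon(\phi)}F(\Psi^\varepsilon_t)\big]=\mu\big[e^{-V_\varepsilon}F\big].\tag{15}$$
We will often remove the weight as follows. If $V_\varepsilon$ is bounded in probability and $\mathbb E[e^{-V_\varepsilon(\phi)}R_\varepsilon]\to0$ with $R_\varepsilon\ge0$, then $R_\varepsilon\to0$ in probability.

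### 5.2 Proof of Theorem 1

Fix $2\le p<q<\infty$.

*Step 1: convergence of (II).* By (15), almost surely $\Psi^\varepsilon_t\in\mathfrak D$ for a.e. $t$. Put $d_\varepsilon=\|P_\varepsilon B_\varepsilon-B\|_\Sigma$. By Proposition A and (5), $d_\varepsilon\to0$ in $\mu$-probability.

Apply Lemma 4(ii) to $\Psi^\varepsilon$ and $\Psi^\delta$. Here $h=-\frac12\big(P_\varepsilon B_\varepsilon(\Psi^\varepsilon)-P_\delta B_\delta(\Psi^\delta)\big)$, and
$$\|h\|_\Sigma\le C\big(V_\varepsilon(\Psi^\varepsilon)+V_\delta(\Psi^\delta)\big),\qquad\|r\|_\Sigma\le d_\varepsilon(\Psi^\varepsilon)+d_\delta(\Psi^\delta).$$
Consider the measure $e^{-V_\varepsilon(\phi)-V_\delta(\phi)}\,\mathbb P\otimes dt$. By (15), the integral of $\|h\|_\Sigma^{2q}$ is bounded uniformly in $\varepsilon$ and $\delta$, because $v^{2q}e^{-v}$ is bounded on $[0,\infty)$. Also by (15), the measure of $\{\|r\|_\Sigma>\eta\}$ tends to $0$ for each $\eta>0$. Splitting according to this set and using the Cauchy–Schwarz inequality, we obtain
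$$\mathbb E\Big[e^{-V_\varepsilon(\phi)-V_\delta(\phi)}\sup_t\|\Psi^\varepsilon_t-\Psi^\delta_t\|_{L^p}^q\Big]\to0\qquad(\varepsilon,\delta\to0).$$
So $\Psi^\varepsilon-X$ is Cauchy in probability in $C([0,T];L^p)$. Call its limit $\Phi-X$. The process $\Phi$ is adapted, and it is a measurable function of $X$.

*Step 2: convergence of (I).* Let $z=\Phi^\varepsilon-P_\varepsilon\Psi^\varepsilon$. By convexity, $\frac12\big(f'_\varepsilon(\Phi^\varepsilon)-f'_\varepsilon(P_\varepsilon\Psi^\varepsilon)\big)=cz$ for a bounded $c\ge0$. Therefore
$$z=-\tfrac12\mathcal G_c\big[(1-P_\varepsilon^2)B_\varepsilon(\Psi^\varepsilon)\big],$$
$$R^\varepsilon:=(\Phi^\varepsilon-P_\varepsilon X)-(\Psi^\varepsilon-X)=z+\tfrac12\mathcal G\big[(1-P_\varepsilon)P_\varepsilon B_\varepsilon(\Psi^\varepsilon)\big].$$
Lemma 3, (5) and (15) give
$$\mathbb E\Big[e^{-V_\varepsilon(\phi)}\sup_t\|R^\varepsilon_t\|_{L^p}^q\Big]\le C\,\mu\big[e^{-V_\varepsilon}\|(1-P_\varepsilon)B_\varepsilon\|_\Sigma^q\big].\tag{16}$$
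The integrand on the right is bounded, by (13). It tends to $0$ in probability, by Proposition A and (5). Hence $R^\varepsilon\to0$ in probability, and the two schemes have the same limit.

*Step 3: the limit is the unique solution.* Since $e^{-V_\varepsilon}\to e^{-V}$ in $L^1(\mu)$, stationarity and reversibility pass to the limit. This proves (c), and it gives
$$\mathbb E[e^{-V(\phi)}F(\Phi_t)]=\mu[e^{-V}F].\tag{17}$$
Take $F=\mathbf 1_{\mathfrak D^c}$ and $F=V$. We see that almost surely $\Phi_t\in\mathfrak D$ for a.e. $t$, and that $\int_0^T\|B(\Phi_t)\|_{TV}dt<\infty$.

For a trigonometric polynomial $g$, put $b_\varepsilon=\langle P_\varepsilon B_\varepsilon,g\rangle$ and $b=\langle B,g\rangle$. Let $F$ be bounded and continuous on $H^{-1}$. By (15) and (17),
$$\mathbb E\big[e^{-V_\varepsilon(\phi)-V(\phi)}|b_\varepsilon(\Psi^\varepsilon_t)-b(\Phi_t)|\big]\le\mu[e^{-V_\varepsilon}|b_\varepsilon-F|]+\mathbb E|F(\Psi^\varepsilon_t)-F(\Phi_t)|+\mu[e^{-V}|F-b|].$$
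The right side is bounded uniformly in $t$ and $\varepsilon$. It tends to $2\mu[e^{-V}|F-b|]$, which can be made arbitrarily small by the choice of $F$. Thus $b_\varepsilon(\Psi^\varepsilon)\to b(\Phi)$ in $L^1(0,T)$ in probability.

We may now pass to the limit in each Fourier mode of (II), so $\Phi$ is a solution. Uniqueness is Lemma 4(i). In particular, $\Phi$ does not depend on the cutoff. This proves (a) and (b).

*Step 4: deterministic initial data.* Write $Y^\varepsilon(\phi)=\Phi^\varepsilon-P_\varepsilon X$. By monotonicity, the $L^2$ distance between two solutions of (I) with the same noise is nonincreasing in time. Hence
$$\sup_t\|Y^\varepsilon_t(\phi)-Y^\varepsilon_t(\phi')\|_{L^2}\le2\|\phi-\phi'\|_{L^2},$$
and it suffices to prove (d) for smooth $\phi$.

Let $Y^\varepsilon_+$ and $Y^\varepsilon_-$ be the remainders for the restrictions of $\nu$ to positive and to negative charges. The corresponding parts of $f_\varepsilon'$ are, respectively, nonnegative and convex, and nonpositive and concave. Let $\chi\sim\mu$ be independent of $W$. Since $X$ is affine in its initial condition, the comparison principle gives
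$$\frac{Y^\varepsilon_+(\phi+\chi)+Y^\varepsilon_+(\phi-\chi)}2\le Y^\varepsilon_+(\phi)\le Y^\varepsilon(\phi)\le Y^\varepsilon_-(\phi)\le\frac{Y^\varepsilon_-(\phi+\chi)+Y^\varepsilon_-(\phi-\chi)}2 .$$
By the Cameron–Martin theorem, (b) applies to $\phi\pm\chi$. So the outer terms converge in probability in $C([0,T];L^2)$ to paths starting at $0$. Therefore, for every $\eta>0$,
$$\lim_{\tau\to0}\limsup_{\varepsilon\to0}\mathbb P\Big(\sup_{t\le\tau}\|Y^\varepsilon_t(\phi)\|_{L^2}>\eta\Big)=0.\tag{18}$$

Let $Y^{\varepsilon,\tau}$ vanish on $[0,\tau]$ and afterwards be the remainder of (I) started at time $\tau$ from $P_\varepsilon X_\tau$. For $\tau>0$ the law of $X_\tau$ is equivalent to $\mu$, by Kakutani's theorem. Indeed, its mean is smooth, and the variance ratio in mode $k$ is $1-e^{-\tau(1+|k|^2)}$.

By (b), $Y^{\varepsilon,\tau}$ converges in probability to a limit independent of the cutoff. The contraction property gives
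$$\sup_{t\le T}\|Y^\varepsilon_t-Y^{\varepsilon,\tau}_t\|_{L^2}\le\sup_{t\le\tau}\|Y^\varepsilon_t\|_{L^2}.$$
With (18), this shows that $Y^\varepsilon$ is Cauchy in probability and that its limit is independent of the cutoff. ∎

### 5.3 Proof of Theorem 2

By Lemma 1, $V_\varepsilon\to0$ in probability. Hence $\mu[e^{-V_\varepsilon}V_\varepsilon^q]\to0$. Lemma 3 with $c=0$, together with (5), (13) and (15), gives
$$\mathbb E\Big[e^{-V_\varepsilon(\phi)}\sup_t\|\Psi^\varepsilon_t-X_t\|_{L^p}^q\Big]\le C\mu[e^{-V_\varepsilon}V_\varepsilon^q]\to0.$$
The derivation of (16) applies unchanged, and its right side obeys the same bound. ∎

## 6. Proof of Theorem 3

In this section $V_\varepsilon$ and $B_\varepsilon$ come from (1) and (2). The symbols $V,B,\pi,Z,\Phi$ refer to $\nu=a\delta_{\alpha_c}$, with $a$ from (C2).

The supercritical chaos does not converge in probability, so Proposition A is not available. Instead we show that the drift averages out in time.

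*Step 1: the Gibbs weights.* We first extend (C2) to constant functions $g=t>0$ on the torus. Take continuous $0\le\chi_j\uparrow1$ on $(-\pi,\pi)^2$, each with compact support. Take a finite partition of unity $(\eta_i)$ on $\Lambda$ subordinate to squares of side less than $2\pi$. With $N_\varepsilon=f_\varepsilon(P_\varepsilon\phi)$,
$$0\le e^{-t\langle N_\varepsilon,\chi_j\rangle}-e^{-tV_\varepsilon}\le\sum_i\big(1-e^{-t\langle N_\varepsilon,(1-\chi_j)\eta_i\rangle}\big).$$
The law of $M^{\alpha_c}$ is translation invariant, and a finite measure charges at most countably many parallel lines. So $M^{\alpha_c}$ almost surely does not charge the boundary of $(-\pi,\pi)^2$. By (C2), the mean of the right side vanishes as $\varepsilon\to0$ and then $j\to\infty$. Hence
$$\mu[Fe^{-tV_\varepsilon}]\to\mu\big[F\exp(-t^{\alpha_c/\alpha}V)\big]\qquad\text{for bounded measurable }F.\tag{19}$$
Taking $F=1$ and $t\to0$ shows that $V_\varepsilon$ is bounded in probability. Taking $t=1$ shows that $Z_\varepsilon\to Z>0$ and that $\pi_\varepsilon\to\pi$ weakly. In particular, $\mathbb P_\varepsilon\le C\mathbb P$ for small $\varepsilon$.

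*Step 2: the drift conditioned on low modes.* Fix a trigonometric polynomial $g$. Put $b_\varepsilon=\langle P_\varepsilon B_\varepsilon,g\rangle=\partial_gV_\varepsilon$ and $b=\langle B,g\rangle$. Take $K\ge1$ with $\Pi_Kg=g$, and write $\mu_K$ for conditional expectation under $\mu$ given $\Pi_K\phi$. We claim that
$$\mu_K[e^{-V_\varepsilon}]\to\mu_K[e^{-V}],\qquad\mu_K[b_\varepsilon e^{-V_\varepsilon}]\to\mu_K[be^{-V}]\qquad\text{in }L^1(\mu).\tag{20}$$

On the range of $\Pi_K$, define $Q_\varepsilon(y)=\mu[e^{-V_\varepsilon(y+(1-\Pi_K)\phi)}]$. The first two derivatives of $V_\varepsilon$ in $y$ are bounded by $C_KV_\varepsilon$. So $Q_\varepsilon$ is bounded in $C^2$, uniformly in $\varepsilon$. By the Arzelà–Ascoli theorem and (19), $Q_\varepsilon$ converges in $C^1_{\rm loc}$ to the continuous version $Q$ of $\mu_K[e^{-V}]$. Therefore
$$\mu_K[b_\varepsilon e^{-V_\varepsilon}]=-\partial_gQ_\varepsilon\to-\partial_gQ\quad\text{boundedly}.$$

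The same argument applies to the critical approximations for $\nu=a\delta_{\alpha_c}$, and it produces the same $Q$. For those approximations, $b_\varepsilon e^{-V_\varepsilon}\to be^{-V}$ boundedly in probability, by Proposition A. Thus $-\partial_gQ=\mu_K[be^{-V}]$, which proves (20).

*Step 3: averaging the high modes.* Let
$$\beta_{\varepsilon,K}=\mu_K[b_\varepsilon e^{-V_\varepsilon}]\big/\mu_K[e^{-V_\varepsilon}].$$
This is the conditional expectation of $b_\varepsilon$ under $\pi_\varepsilon$ given $\Pi_K\phi$. We claim that, uniformly in small $\varepsilon$,
$$\mathbb E_\varepsilon\Big|\int_0^t(b_\varepsilon-\beta_{\varepsilon,K})(\Psi^\varepsilon_s)\,ds\Big|^2\le\frac{Ct}{K^2}.\tag{21}$$
The proof is a variance bound of Kipnis–Varadhan type [KV].

First consider the stationary diffusion (14) with $N>K$. Let $\pi^N\propto e^{-U}dy$ be its invariant law, $T_s$ its semigroup, and $\|\cdot\|$ the norm of $L^2(\pi^N)$. Put $H=b_\varepsilon-\pi^N[b_\varepsilon\mid\Pi_Ky]$.

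Since $V_\varepsilon$ is convex, $\nabla^2U\ge1-\Delta$. The Brascamp–Lieb inequality [BL] states that a probability density $e^{-U}$ with $\nabla^2U\ge\kappa$ satisfies $\operatorname{Var}(u)\le\kappa^{-1}\int|\nabla u|^2e^{-U}$. Applied to $\pi^N$, it gives a spectral gap. Applied conditionally on $\Pi_Ky$, with $\kappa=K^2$, it gives
$$|\pi^N[Hu]|\le K^{-1}\|H\|\,\|\nabla u\|.$$
Take $u=\int_0^\infty T_sH\,ds$. Then $\pi^N[Hu]=\frac12\|\nabla u\|^2$, and so $\pi^N[Hu]\le2K^{-2}\|H\|^2$. By reversibility, $\pi^N[HT_sH]\ge0$. Hence
$$\mathbb E\Big|\int_0^tH(y_s)\,ds\Big|^2=2\int_0^t(t-s)\,\pi^N[HT_sH]\,ds\le\frac{4t}{K^2}\|H\|^2 .$$
By (13), $\|H\|^2\le\|b_\varepsilon\|^2\le C/\mu[e^{-V_\varepsilon\circ\Pi_N}]$.

Now let $N\to\infty$. The paths and initial densities converge as in Section 5.1. If $\phi_N\to\phi$ in $H^{-1}$, then $H(\Pi_N\phi_N)\to(b_\varepsilon-\beta_{\varepsilon,K})(\phi)$. This follows from bounded convergence in the numerator and the denominator of the conditional expectation. Thus the integrands converge uniformly in time, and Fatou's lemma gives (21).

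*Step 4: identification of the limit.* Put $Y^\varepsilon=\Psi^\varepsilon-X=-\frac12\mathcal GP_\varepsilon B_\varepsilon(\Psi^\varepsilon)$. By (13) and (15), the forcing is bounded in $L^q(\mathbb P_\varepsilon\otimes dt;L^1)$ for every $q<\infty$.

Let $p\ge2$ and $1-2/p<\eta<1$. We have $\|S_t\|_{L^1\to H^\eta}\le Ct^{-(1+\eta)/2}$. So for large $q$, the operator $\mathcal G$ maps $L^q(0,T;L^1)$ boundedly into
$$C([0,T];H^\eta)\cap C^{1/2}([0,T];H^{-2}),$$
which embeds compactly in $C([0,T];L^p)$. Since also $\mathbb P_\varepsilon\le C\mathbb P$, the $\mathbb P_\varepsilon$-laws of $(X,Y^\varepsilon)$ are tight in $C([0,T];H^{-1})\times C([0,T];L^p)$.

Let $(X,Y)$ have a limiting law $\mathbb Q$, and put $\Psi=X+Y$. The law of $X$ under $\mathbb Q$ is at most $C$ times its law under $\mathbb P$. Each $\Psi_t$ has law $\pi$. Hence, $\mathbb Q$-almost surely, $\Psi_t\in\mathfrak D$ for a.e. $t$ and $\int_0^T\|B(\Psi_t)\|_{TV}dt<\infty$.

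Define the continuous functional
$$D_t(Y)=2\langle Y_t,g\rangle+2\int_0^t\langle Y_s,Ag\rangle\,ds.$$
Equation (II) says that $D_t(Y^\varepsilon)=-\int_0^tb_\varepsilon(\Psi^\varepsilon_s)\,ds$. Let $F$ be a bounded continuous function of finitely many modes, and take $K$ so large that $F=F\circ\Pi_K$. By (21) and stationarity,
$$\mathbb E_\varepsilon\Big|D_t(Y^\varepsilon)+\int_0^tF(\Psi^\varepsilon_s)\,ds\Big|\le\frac CK+t\,\pi_\varepsilon\big[|\beta_{\varepsilon,K}-F|\big].$$
By (20),
$$\pi_\varepsilon\big[|\beta_{\varepsilon,K}-F|\big]=\frac{\mu\big[|\mu_K[(b_\varepsilon-F)e^{-V_\varepsilon}]|\big]}{Z_\varepsilon}\longrightarrow\frac{\mu\big[|\mu_K[(b-F)e^{-V}]|\big]}Z\le\pi\big[|b-F|\big].$$
Let $\varepsilon\to0$ along the subsequence, and then let $K\to\infty$. Replacing $F$ by $b$ costs another $t\,\pi[|b-F|]$, so
$$\mathbb E_{\mathbb Q}\Big|D_t(Y)+\int_0^tb(\Psi_s)\,ds\Big|\le2t\,\pi\big[|b-F|\big].$$
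Such functions $F$ are dense in $L^1(\pi)$, so the left side is zero. Let $g$ run over a Fourier basis and $t$ over the rationals. We conclude that $\Psi$ is $\mathbb Q$-almost surely a solution driven by $X$.

Write $\mathcal Y$ for the measurable map $X\mapsto\Phi-X$ of Theorem 1. Uniqueness gives $Y=\mathcal Y(X)$, $\mathbb Q$-almost surely.

*Step 5: convergence in probability.* We use uniqueness to strengthen the convergence, as in [GK]. Let $\|\cdot\|$ now denote the norm of $C([0,T];L^p)$. Choose continuous maps $\mathcal Y_j$ with $\mathcal Y_j(X)\to\mathcal Y(X)$ in $\mathbb P$-probability.

The function $(X,Y)\mapsto1\wedge\|Y-\mathcal Y_j(X)\|$ is bounded and continuous. So Step 4 and the bound $\mathbb P_\varepsilon\le C\mathbb P$ give
$$\limsup_{\varepsilon\to0}\mathbb E_\varepsilon\big[1\wedge\|Y^\varepsilon-\mathcal Y(X)\|\big]\le2C\,\mathbb E\big[1\wedge\|\mathcal Y_j(X)-\mathcal Y(X)\|\big].$$
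The right side tends to $0$ as $j\to\infty$. Thus $\mathbb E[e^{-V_\varepsilon(\phi)}(1\wedge\|\Psi^\varepsilon-\Phi\|)]\to0$. Since $V_\varepsilon$ is bounded in probability, the theorem follows. ∎
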